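\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{The Shafarevich conjecture for del Pezzo fibrations}
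\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Shafarevich conjecture, in its cohomological form, for smooth del Pezzo fibrations $V\to\PP^1$ of degree at most $4$ with $K_V^3>0$. This covers all but finitely many families of irrational smooth del Pezzo fibrations over the line. We also prove a birational version for conic bundles over $\PP^2$ with discriminant of degree at least $7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $S$ a finite set of places of $K$. The Shafarevich conjecture for a class of varieties asserts that only finitely many of its members over $K$, with given numerical invariants, have good reduction outside $S$. Faltings proved it for curves and abelian varieties \cite{Fal}. It is also known for del Pezzo surfaces \cite{Sch}, polarized K3 surfaces \cite{And}, complete intersections of Hodge level at most one \cite{JL17}, and several families of Fano threefolds \cite{JL18,Lic,IKTT}. For some other Fano threefolds it is false \cite[Theorem~1.4]{JL18}.

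Fano threefolds are one of three outcomes of the minimal model program for rationally connected threefolds. This paper concerns the other two, which, unlike smooth Fano threefolds, form infinitely many families. Let $V$ be a smooth projective threefold of Picard rank $2$ over an algebraically closed field of characteristic zero. Let $\pi\colon V\to B$ be a surjective morphism with connected fibres such that $-K_V$ is $\pi$-ample. If $B=\PP^1$, we call $V$ a \emph{del Pezzo fibration}; its \emph{degree} $\delta$ is the degree of a general fibre. If $B=\PP^2$, we call $V$ a \emph{conic bundle}. Del Pezzo fibrations of degree at least $5$ are rational \cite{Man}. Our main result deals with the other degrees.

\begin{Th}[Shafarevich conjecture for del Pezzo fibrations]\label{t:main}
Let $K$ be a number field, $S$ a finite set of places, $\ell$ a prime and $b$ an integer. There are only finitely many $K$-isomorphism classes of smooth projective threefolds $V$ over $K$ such that
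\begin{enumerate}
\item $V_{\oK}$ is a del Pezzo fibration of degree at most $4$ with $K_V^3>0$ and $b_3(V_{\oK})=b$, and
\item $H^3(V_{\oK},\QQ_\ell)$ is unramified outside $S$.
\end{enumerate}
\end{Th}

If $S$ contains the places above $\ell$, then (2) holds whenever $V$ has a smooth proper model at every finite place outside $S$. The fibration is not required to extend to these models, and its singular fibres may collide under reduction. Thus the finiteness theorems for del Pezzo surfaces and for the unit equation do not apply. For conic bundles we prove finiteness up to birational equivalence.

\begin{Th}[Birational finiteness]\label{t:bir}
Fix $K$, $S$, $\ell$ and $b$ as above. Consider the smooth projective threefolds $V$ over $K$ with $b_3(V_{\oK})=b$ and with $H^3(V_{\oK},\QQ_\ell)$ unramified outside $S$.
\begin{enumerate}
\item Those which are geometrically conic bundles with discriminant of degree at least $7$ fall into finitely many birational classes over $\oK$.
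\item If $b>164$, the same holds for all those which are geometrically conic bundles or del Pezzo fibrations of any degree.
\end{enumerate}
\end{Th}

We do not treat the finitely many families of del Pezzo fibrations with $\delta\leq 4$ and $K_V^3\leq 0$, nor conic bundles with discriminant of degree at most $6$.

Following Javanpeykar and Loughran \cite{JL17,JL18}, we apply Faltings's theorem to the principally polarized intermediate Jacobian $J(V)$. It was described as a Prym variety by Beauville \cite{Bea} for conic bundles, and as a Prym--Tyurin variety by Kanev \cite{Kan} for pencils of del Pezzo surfaces. The arithmetic application needs a Torelli theorem which holds for every $V$, however degenerate its singular fibres are.

\begin{Th}[Finite Torelli]\label{t:torelli}
Let $J$ be a complex principally polarized abelian variety.
\begin{enumerate}
\item Up to isomorphism, there are finitely many del Pezzo fibrations $V$ with $\delta\leq4$, $K_V^3>0$ and $J(V)\cong J$.
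\item Up to birational equivalence, there are finitely many conic bundles $V$ with discriminant of degree at least $7$ and $J(V)\cong J$.
\end{enumerate}
\end{Th}

For $\delta\leq3$ we deduce this from an infinitesimal statement. Certain very unbalanced cubic surface fibrations, which we call \emph{exceptional} (Definition~\ref{d:exc}), carry an involution $\iota$ and need separate treatment.

\begin{Th}[Infinitesimal Torelli]\label{t:inf}
Let $V$ be a complex del Pezzo fibration with $\delta\leq3$ and $K_V^3>0$. If $V$ is not exceptional, the differential of the period map
\[
H^1(V,T_V)\to\Hom\bigl(H^1(V,\Omega^2_V),H^2(V,\Omega^1_V)\bigr)
\]
is injective. If $V$ is exceptional, it is injective on $H^1(V,T_V)^\iota$.
\end{Th}

The proof uses a Koszul complex, as in Flenner's work \cite{Fle}, together with the restrictions that smoothness puts on the splitting type of $\pi_*\Oc(-K_V)$. For $\delta=4$ we use the spectral curve of the pencil of quadrics, which was studied in \cite{HKT}. We stratify by its number of nodes and apply normal generation to each component. The device of checking quasi-finiteness one stratum at a time, with an equivariant Torelli theorem on a stratum that carries an involution, was used by Licht \cite{Lic} for Fano threefolds.

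In Sections~\ref{s:eq}--\ref{s:aut} we work over $\CC$.

\section{Equations of del Pezzo fibrations}\label{s:eq}

Let $\pi\colon V\to\PP^1$ be a del Pezzo fibration of degree $\delta\leq4$. Its fibres are integral \cite[Theorem~3.5]{Mor}, and their anticanonical rings have the same shape as for smooth del Pezzo surfaces \cite{Fuj,Rei}. We split $\pi_*\Oc(-K_V)$ into line bundles. This gives fibre coordinates $x_1,\dots,x_n$ of weight one, where $n=\delta+1$. After completing squares and cubes, $V$ is given in a bundle $W\to\PP^1$ of weighted projective spaces as follows; compare \cite{Gri}.
\[
\begin{array}{c|c|c|c}
\delta&\text{fibre of }W&\text{equations}&\text{weight }d\\ \hline
1&\PP(1,1,2,3)&F=z^2+y^3+F_4(x)y+F_6(x)&6\\
2&\PP(1,1,1,2)&F=z^2+F_4(x)&4\\
3&\PP^3&F=F_3(x)&3\\
4&\PP^4&Q_1(x),\ Q_2(x)&2
\end{array}
\]
The coefficients are binary forms on $\PP^1$, and $V$ lies in the smooth locus of $W$.

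The degrees of the coefficients are described by rational numbers $w_1\leq\dots\leq w_n$ with bounded denominators. Define $w$ additively on monomials by $w(x_j)=w_j$ and $w(y)=w(z)=0$. If $\delta\leq3$, the coefficient of a monomial $m$ in $F$ has degree $w(m)$. If $\delta=4$, its coefficients in $Q_1$ and $Q_2$ have degrees $w(m)-e$ and $w(m)+e$, where $2e$ is a non-negative integer. A form of negative degree is zero. We call these numbers the \emph{splitting type} of $V$, and put
\[
s=w_1+\dots+w_n.
\]

Let $f$ be the class of a fibre. Let $H$ be the rational class for which the divisor $x_j=0$ has class $H-w_jf$. On $V$ we have $K_V=-H+(s-2)f$, $H^2f=\delta$ and $H^3=\delta s$. Computing $K_V^3$ and $c_3(V)=6-2h^{1,2}(V)$ from the Euler and normal bundle sequences gives
\begin{equation}\label{e:inv}
K_V^3=2\delta(s-3),\qquad h^{1,2}(V)=30s-8,\ \ 18s-7,\ \ 12s-6,\ \ 8s-5
\end{equation}
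for $\delta=1,2,3,4$ respectively. In particular, $K_V^3>0$ means that $s>3$.

Since $V$ has Picard rank $2$, every divisor on $V$ restricts to a rational multiple of the canonical class on a general fibre. So no surface in $V$ meets a general fibre in a single line.

\begin{Lemma}\label{l:types}
Suppose that $\delta\leq3$. Then $w_2\geq0$, and one of the following holds.
\begin{enumerate}
\item[(I)] $w_1\geq0$.
\item[(II)] $\delta\geq2$, $w_1=-u<0$ and $w_{n-1}\geq(d-1)u$.
\item[(III)] $w_1=-u<0$ and $w_{n-1}<w_n=(d-1)u$, and the coefficient of $x_1^{d-1}x_n$ in $F$ is a non-zero constant.
\end{enumerate}
In every case $s\geq0$ and $(d-2)w_1\geq-s$. Hence there are finitely many splitting types for each $s$.
\end{Lemma}

\begin{proof}
Suppose that $w_2<0$. If $\delta=1$, then $F=z^2+y^3$. If $\delta=2$, then $x_3$ divides $F_4$. In both cases the general fibre is singular, which is impossible. If $\delta=3$, then $V$ contains the surface $x_3=x_4=0$, which is also impossible.

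Suppose that $w_1<0$. Then $V$ contains the section on which all coordinates except $x_1$ vanish. Along this section, $dF$ is given by the coefficients of $x_1^{d-1}x_j$ for $2\leq j\leq n$. These therefore have no common zero. So either two of them are non-zero, which gives (II), or one of them is a non-zero constant, which gives (II) or (III). The inequalities for $s$ follow in each case.
\end{proof}

\begin{Def}\label{d:exc}
Suppose that $s>3$. We call $V$ \emph{exceptional} if $\delta=3$, case (III) holds, and $2w_2+w_3<2$.
\end{Def}

In the exceptional case the integer $2w_2+w_3$ is at most $1$. Hence $u=s-w_2-w_3>2\geq2w_3$. Every monomial of $F$ which involves $x_1$ is therefore divisible by $x_4$. After rescaling,
\begin{equation}\label{e:exc}
F=c(x_2,x_3)+x_4\bigl(x_1^2+x_1l(x_2,x_3,x_4)+q(x_2,x_3,x_4)\bigr).
\end{equation}
The substitution $x_1\mapsto x_1-l/2$ is an automorphism of $W$, so we may assume that $l=0$. We then let $\iota$ be the involution $x_1\mapsto-x_1$.

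\section{Infinitesimal Torelli in degree at most three}\label{s:inf}

In this section $\delta\leq3$ and $s>3$. We write $\omega=\omega_V$ and $N=N_{V/W}$. Let $\Sc$ be the sheaf of graded polynomial algebras on $\PP^1$ with $W=\Proj\Sc$. Put
\[
\Sc_k\langle q\rangle=\bigoplus_m\Oc_{\PP^1}(w(m)+q)\cdot m,
\]
where $m$ runs over the monomials of weight $k$ and $q\in\QQ$ is such that these degrees are integers. Sections of $\Sc_{d-1}\langle s-2\rangle$ restrict to sections of $N\otimes\omega$. The derivative $\partial_jF=\partial F/\partial x_j$ is a section of $\Sc_{d-1}\langle w_j\rangle$. In particular $s-w_j$ is an integer, and so is $w(m)+s$ for every $m$ of weight $d-1$.

Let $\Rc$ be the quotient of $\Sc_{2d-2}\langle2s-4\rangle$ by the ideal generated by the derivatives of $F$ with respect to all fibre coordinates. Let $\epsilon\in H^1(V,T_V\otimes N^{-1})$ be the class of the normal bundle sequence.

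\begin{Lemma}\label{l:koszul}
The map $Q\mapsto Q\epsilon^2$ on $H^0(\Sc_{2d-2}\langle2s-4\rangle)$ factors through a surjection
\[
H^0(\PP^1,\Rc)\to H^2(V,\textstyle\bigwedge^2T_V\otimes\omega^2).
\]
\end{Lemma}

\begin{proof}
Up to a non-zero constant, $\epsilon^2$ is the class of the resolution
\begin{equation}\label{e:res}
0\to\textstyle\bigwedge^2T_V\to\bigwedge^2T_W|_V\to T_W|_V\otimes N\to N^2\to0.
\end{equation}
Put $\Theta=T_{W/\PP^1}|_V$. After tensoring with $\omega^2$, the last three terms of \eqref{e:res} form a complex with subcomplex $\Kc$ and quotient $\Kc'$, where
\[
\Kc=\bigl[\textstyle\bigwedge^2\Theta\to\Theta\otimes N\to N^2\bigr]\otimes\omega^2,\qquad
\Kc'=[\Theta\to N]\otimes\omega^2\otimes\pi^*T_{\PP^1}.
\]
Both start in degree $0$. It suffices to show that $\HH^2(\Kc)=H^0(\Rc)$ and $\HH^2(\Kc')=0$.

We first show that their terms have no higher direct images. On a fibre $X$ we have $\omega_X=\Oc_X(-1)$, $H^1(\Oc_X(k))=0$ for all $k$, and $H^2(\Oc_X(k))=0$ for $k\geq0$. Consider the Euler sequence
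\[
0\to\Oc_X\to E\to\Theta|_X\to0,\qquad E=\textstyle\bigoplus_j\Oc_X(a_j),
\]
where the $a_j$ are the four weights. It shows that $\Theta|_X(d-2)$ has no higher cohomology. The map $H^2(\Oc_X(-2))\to H^2(E(-2))$ is dual to the bijection $\CC^n\to H^0(\Oc_X(1))$. So $\Theta|_X(-2)$ has no higher cohomology either. The same then holds for $\bigwedge^2\Theta|_X(-2)$, which is the quotient of $\bigwedge^2E(-2)$ by $\Theta|_X(-2)$. The remaining terms restrict to $\Oc_X(d-2)$ and $\Oc_X(2d-2)$.

We may thus compute with $\pi_*\Kc$ and $\pi_*\Kc'$. By the Euler sequence and Euler's identity, $\mathcal H^2(\pi_*\Kc)=\Rc$. The sheaf $\mathcal H^1(\pi_*\Kc)$ is torsion, because its general fibre is $H^1(X,\omega_X)=0$. Hence $\HH^2(\Kc)=H^0(\Rc)$. Finally, $\HH^2(\Kc')$ is a quotient of $H^1(\Sc_{d-2}\langle2s-2\rangle)$. By Lemma~\ref{l:types}, every summand of this bundle has degree at least $s-2>0$, so the group vanishes.
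\end{proof}

We call a monomial $m$ of weight $d-1$ \emph{effective} if $w(m)+s-2\geq0$. We call a monomial of any weight \emph{standard} if it is divisible by neither $z$ nor $y^2$ and, in case (III), is not divisible by $x_1^{d-1}$.

\begin{Lemma}\label{l:monomials}\quad
\begin{enumerate}
\item The space $H^0(\Rc)$ is spanned by standard monomials of weight $2d-2$ multiplied by binary forms.
\item Every standard monomial of weight $2d-2$ is a product of two effective monomials, unless $V$ is exceptional and the monomial is divisible by $x_1$.
\item If $V$ is not exceptional, at most one standard monomial of weight $d-1$ is not effective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal J\subset\Sc$ be the ideal generated by the derivatives of $F$ with respect to $y$ and $z$, when these variables occur, and by $\partial_nF$ in case (III). The standard monomials generate $\Sc/\mathcal J$ as an $\Oc_{\PP^1}$-module. For $\delta=1$ in case (III), it suffices to check this modulo $x_2$. There the generators of $\mathcal J$ become $z$, $y^2$ and $x_1^5+ax_1^3y$ for some form $a$, and the claim is clear. In all other cases it follows from division by monic polynomials.

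Thus $\Rc$ is the quotient of $(\Sc/\mathcal J)_{2d-2}\langle2s-4\rangle$ by the relations $m\,\partial_jF$. Here $m$ is standard of weight $d-1$ and $j\leq n$, with $j<n$ in case (III). Such a relation is the image of a line bundle of degree
\[
r(m,j)=w(m)-w_j+2s-4.
\]
If all $r(m,j)\geq-1$, the sheaf of relations has no $H^1$, and every section of $\Rc$ lifts to $\Sc/\mathcal J$. The generators of $\mathcal J$ form a regular sequence on each fibre, so a comparison of ranks shows that the standard monomials split $\Sc/\mathcal J$ into line bundles. Hence (1) follows from the inequalities $r(m,j)\geq-1$. We check them, together with (2) and (3), in each case.

\emph{Case (I).} All monomials of weight $d-1$ are effective, and $r(m,j)\geq s-4>-1$. A standard monomial of weight $2d-2$ is a product of two monomials of weight $d-1$.

\emph{Case (II).} Here $s\geq(2d-3)u$. The integer $s-(d-1)u$ is therefore at least $s/3>1$, hence at least $2$. So again all monomials of weight $d-1$ are effective, and (2) and (3) follow. The integer $s-w_n$ is at least $(d-2)u>0$. Hence
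\[
r(m,j)\geq(w(m)+s-2)+(s-w_n-2)\geq-1.
\]

\emph{Case (III), $\delta=1$.} We have $(w_1,w_2)=(-u,5u)$ and $s=4u$, with $u$ a positive integer. Monomials of weight $5$ divisible by $x_2$ are effective, and the only other standard one is $x_1^3y$. A standard monomial of weight $10$ equals $(x_1^ix_2^{5-i})(y^kx_2^{5-2k})$ with $i\leq4$ and $k\leq1$. Finally $r(m,1)\geq-3u+u+8u-4\geq2$.

\emph{Case (III), $\delta=2$.} We have $(w_1,w_2,w_3)=(-u,v,3u)$ and $s=2u+v$, with $v\geq0$. The integer $w(x_1x_2^2)+s=u+3v$ is at least $s/2>1$. So all cubic monomials in the $x_j$ which are not divisible by $x_1^2$ are effective. This gives (2). The monomial $x_1^2x_3$ is effective too, which leaves only $x_1^2x_2$ in (3). For $j\leq2$ we have
\[
r(m,j)\geq(-2u+v)-v+2s-4=s+v-4>-1.
\]

\emph{Case (III), $\delta=3$.} We have $(w_1,\dots,w_4)=(-u,v,v',2u)$ and $s=u+v+v'$, with $0\leq v\leq v'$. For $j\leq3$,
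\[
r(m,j)\geq(-u+v)-v'+2s-4=s+2v-4>-1.
\]
Quadratic monomials without $x_1$ are effective. Moreover $w(x_1x_2)+s-2=2v+v'-2$. So all standard quadratic monomials are effective unless $V$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inf}]
Identify $\Omega_V^2$ with $T_V\otimes\omega$. By Serre duality, the transpose of the differential of the period map is, up to sign, the wedge product
\begin{equation}\label{e:wedge}
H^1(T_V\otimes\omega)\otimes H^1(T_V\otimes\omega)\to H^2(\textstyle\bigwedge^2T_V\otimes\omega^2)=H^1(T_V)^\vee.
\end{equation}
For sections $P,P'$ of $\Sc_{d-1}\langle s-2\rangle$, it sends $P\epsilon\otimes P'\epsilon$ to $PP'\epsilon^2$. Multiplication of binary forms of non-negative degrees is surjective. Hence, if $m$ is a product of two effective monomials, the image contains $am\epsilon^2$ for every binary form $a$ of degree $w(m)+2s-4$. If $V$ is not exceptional, Lemmas~\ref{l:koszul} and~\ref{l:monomials} show that \eqref{e:wedge} is surjective.

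Suppose that $V$ is exceptional. The involution $\iota$ fixes $F$ and has determinant $-1$. It therefore acts on sections of $N^2\otimes\omega^2$ by the substitution $x_1\mapsto-x_1$. It also fixes $\epsilon$. The standard monomials not covered above are linear in $x_1$. So $\iota$ acts by $-1$ on the cokernel of \eqref{e:wedge}, and hence on its dual, which is the kernel of the differential.
\end{proof}

\section{Prym varieties of nodal curves}

Let $\widetilde C\to C$ be a double cover of smooth connected projective curves. Let $R$ be its branch divisor and $\eta$ the associated square root of $\Oc_C(R)$. Put $r=\deg R$ and $L=\omega_C\otimes\eta$, and let $g$ be the genus of $C$. The differential of the Prym map, defined on $H^1(C,T_C(-R))$, is the transpose of the multiplication map
\begin{equation}\label{e:mult}
\Sym^2H^0(C,L)\to H^0(C,L^2);
\end{equation}
see \cite{LO}. The argument in the next lemma is the usual one for studying this map, as in \emph{loc.~cit.}

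\begin{Lemma}\label{l:prym}
The bundle $L$ is very ample and \eqref{e:mult} is surjective in each of the following cases.
\begin{enumerate}
\item $r\geq6$.
\item $g>10$ and $C$ has gonality at least $5$.
\item $g>6$ and $r>0$, and there is a map $C\to\PP^1$ of degree $4$ such that every moving divisor of degree $4$ is a fibre and $R$ is not contained in a fibre.
\end{enumerate}
The map \eqref{e:mult} is also surjective if $g=0$.
\end{Lemma}

\begin{proof}
The last assertion is clear. In case (1) we have $\deg L\geq2g+1$, and the result is classical. By Green and Lazarsfeld \cite[Theorem~1]{GL}, a very ample line bundle of degree at least $2g+1-\operatorname{Cliff}(C)$ is normally generated. For $L$ this inequality reads $r/2+\operatorname{Cliff}(C)\geq3$. Curves of Clifford index at most $1$ have gonality at most $3$ or are plane quintics. Curves of Clifford index $2$ are tetragonal or plane sextics; see \cite{ELMS}. So the inequality holds in cases (2) and (3).

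Suppose that $L$ is not very ample. Then $p+q\sim\eta+E$ for points $p,q$ and an effective divisor $E$. Hence $2p+2q\sim R+2E$. These two divisors are distinct, since $R$ is reduced and $\eta$ is non-trivial. So $R+2E$ is a moving divisor of degree $4$, which contradicts (2) and (3).
\end{proof}

Let $D$ be a nodal curve on a smooth projective rational surface $Y$. Let $\nu\colon C=\coprod C_i\to D$ be its normalization and $R$ the preimage of the nodes. An \emph{admissible cover} of $D$ is a collection of connected double covers $\widetilde C_i\to C_i$ branched exactly over $R\cap C_i$. There is an exact sequence
\begin{equation}\label{e:log}
0\to T_Y(-D)\to T_Y(-\log D)\to\nu_*T_C(-R)\to0.
\end{equation}

\begin{Prop}\label{p:orbit}
Let $(D_z)_{z\in Z}$ be a family of nodal curves on $Y$ with a constant number of nodes, over a smooth connected variety $Z$, together with a family of admissible covers. Let $J$ be an abelian variety. Suppose that for every $z$:
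\begin{enumerate}
\item the map \eqref{e:mult} is surjective for every component of the cover;
\item the map $H^1(T_Y(-\log D_z))\to H^1(T_{C_z}(-R_z))$ is injective;
\item the Prym variety of every component is isogenous to an abelian subvariety of $J$.
\end{enumerate}
Then, for $z$ in a dense open subset of $Z$, the curves $D_z$ lie in a single orbit of $\Aut^0(Y)$.
\end{Prop}

\begin{proof}
By (3), the local period maps of the Prym varieties take only countably many values, so they are constant. By (1), the Kodaira--Spencer map of the family $(C_z,R_z)$ vanishes. By (2), so does that of $(Y,D_z)$. This means that every first-order displacement of $D_z$ along $Z$ is induced by a vector field on $Y$. The image of $Z$ in the linear system is thus everywhere tangent to the orbits of $\Aut^0(Y)$. The open subset on which the orbit dimension is maximal then maps to one orbit.
\end{proof}

\begin{Lemma}\label{l:plane}
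Conditions (1) and (2) of Proposition~\ref{p:orbit} hold for every admissible cover of a nodal plane curve $D$ of degree $k\geq7$.
\end{Lemma}

\begin{proof}
Condition (2) follows from \eqref{e:log} and $H^1(T_{\PP^2}(-k))=0$. If $D$ is reducible or has at least three nodes, every component has at least $6$ branch points, and Lemma~\ref{l:prym}(1) applies.

Otherwise $C$ is connected of genus at least $13$. Suppose that it has a map of degree at most $4$ to $\PP^1$. By Riemann--Roch, a general fibre together with the nodes fails to impose independent conditions on plane curves of degree $k-3$. This set has at most $6$ points. So $k=7$, and the set consists of four smooth points and two nodes, all on a line. That line meets $D$ with multiplicity at least $8$, which is absurd. Hence Lemma~\ref{l:prym}(2) applies.
\end{proof}

\section{Fibrations of degree four}\label{s:four}

Let $V$ have degree $4$. The pencils spanned by $Q_1$ and $Q_2$ form a ruled surface $p\colon Y=\mathbb F_{2e}\to\PP^1$. Let $D\subset Y$ be the discriminant of this family of quadrics. We again write $f$ for the class of a fibre, and put $\xi=-\frac12K_{Y/\PP^1}$. Then $\xi^2=0$ and $\xi f=1$, and
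\[
D\equiv5\xi+2sf,\qquad K_Y+D\equiv3\xi+(2s-2)f,\qquad p_a(D)=8s-4.
\]
If $e>0$, let $\sigma\equiv\xi-ef$ be the negative section. Every other irreducible curve has class $a\xi+bf$ with $b\geq ae\geq0$. For $a\geq0$, the direct image of a line bundle of class $a\xi+bf$ is a sum of line bundles of degrees $b-ae,\ b-(a-2)e,\dots,b+ae$.

\begin{Lemma}\label{l:spectral}
The curve $D$ is nodal, and its nodes are the quadrics of corank $2$. The two rulings of the quadrics of corank $1$ define an admissible cover of $D$. The Prym varieties of its components are isogenous to abelian subvarieties of $J(V)$.
\end{Lemma}

\begin{proof}
The local argument is that of \cite[Chapter~I]{Bea}. The total space of the quadric bundle over $Y$ is the blow-up of $W$ along $V$, so it is smooth. Let $A$ be the kernel of the quadric at a point of $Y$. Differentiating in two directions on $Y$ gives two quadratic forms on $A$, and smoothness says that they have no common non-trivial zero. Hence $\dim A\leq2$. If $\dim A=1$, then $D$ is smooth at the point.

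If $\dim A=2$, the two forms span $\langle a_1^2,a_2^2\rangle$ for suitable coordinates $a_1,a_2$ on $A$. Locally the family is then the sum of a non-degenerate form and a binary form with linear part $t_1a_1^2+t_2a_2^2$, where $t_1,t_2$ are coordinates on $Y$. So $D$ has a node. On each branch, the discriminant of the form modulo its kernel vanishes to first order. Thus the cover is branched exactly at the preimages of the nodes.

On a smooth fibre $X$ of $\pi$, each of the five singular quadrics gives two pencils of conics. The five differences of their classes form a basis of $K_X^\perp\subset H^2(X,\QQ)$. So the local system $\Lambda$ of these spaces is the anti-invariant part of the direct image of $\QQ(-1)$ from $\widetilde C=\coprod\widetilde C_i$. As $b_2(V)=2$, it has no invariants, and each $\widetilde C_i$ is connected. Let $j$ be the inclusion of the set of regular values of $\pi$. By the Leray spectral sequence and \cite{Zuc}, the Hodge structure
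\begin{equation}\label{e:leray}
H^1(\PP^1,j_*\Lambda)=H^1(\widetilde C,\QQ)^-(-1)
\end{equation}
is a subquotient of $H^3(V,\QQ)$. This proves the last assertion.
\end{proof}

In particular $D$ contains no fibre of $p$, because such a component would carry five branch points.

\begin{Lemma}\label{l:bounded}
We have $s\geq0$, and there are finitely many splitting types for each $s$.
\end{Lemma}

\begin{proof}
As $D$ is reduced, it contains $\sigma$ at most once, so $2s\geq3e$. We have $2w_2+e\geq0$, since otherwise $V$ contains the surface $x_3=x_4=x_5=0$. If $w_1+w_4+e<0$, then $V$ contains the section $x_2=\dots=x_5=0$, and along it $dQ_1$ and $dQ_2$ are both multiples of $dx_5$. This contradicts smoothness. Hence $w_5=s-(w_1+w_4)-(w_2+w_3)\leq s+2e$, and all $w_j$ are bounded.
\end{proof}

\begin{Lemma}\label{l:four}
If $s>3$, conditions (1) and (2) of Proposition~\ref{p:orbit} hold for $D$. Moreover, $L$ is very ample on every component other than $\sigma$.
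\end{Lemma}

\begin{proof}
The section $\sigma$ is rational. For (1) and the last assertion, it therefore suffices to place every other component in one of the three cases of Lemma~\ref{l:prym}.

Suppose that $D$ has at least two components other than $\sigma$. Let $a\xi+bf$ be the class of one of them, and $a'\xi+b'f$ the class of the sum of the others. Their intersection number is $ab'+a'b\geq b+b'\geq2s>6$. So case (1) applies.

Suppose that $D$ is irreducible. We may assume that it has at most two nodes, so that $g\geq19$. The curve $C$ has a map of prime degree $5$ to $\PP^1$. If it also had one of degree at most $4$, the Castelnuovo--Severi inequality would give $g\leq12$. So case (2) applies.

It remains to treat $D=\sigma+D'$ with $D'$ irreducible. The number $r_\sigma=\sigma D'=2s-3e$ is even and positive, since the cover of $\sigma$ is connected. We may assume that the normalization $C'$ of $D'$ has at most $4$ branch points. Then $r_\sigma\leq4$, the curve $D'$ has at most one node, $g(C')\geq18$, and $2e\geq2$. The branch divisor is not contained in a fibre of $p$, because it includes two points of $\sigma$.

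The bundle $K_Y+D'$ has degree $2$ on the fibres of $p$. The summands of its direct image have degree at least $(K_Y+D')\sigma=2e-2+r_\sigma\geq2$. So it has sections which vanish on the fibre through the node, if there is one, and have arbitrary restrictions to two general fibres. The eight points of $C'$ on these two fibres thus impose at least six conditions on $|\omega_{C'}|$. By Riemann--Roch,
\begin{equation}\label{e:three}
h^0(C',\Oc(2f))\leq3.
\end{equation}
Let $t$ be a coordinate on the base. Let $\varphi$ be a function on $C'$ of degree at most $4$ which does not lie in $\CC(t)$. If $\CC(t,\varphi)=\CC(C')$, then $g(C')\leq9$, which is false. So $\CC(t,\varphi)$ has index $2$. It is generated by two functions of degree at most $2$, and hence has genus at most $1$. But then $h^0(C',\Oc(2f))\geq4$, contrary to \eqref{e:three}. So no such $\varphi$ exists, and case (3) applies.

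For (2), Serre duality and the relative cotangent sequence of $p$ give
\[
h^1(T_Y(-D))\leq h^1\bigl(3\xi+(2s-4)f\bigr)+h^1\bigl(\xi+(2s-2)f\bigr).
\]
Since $3e\leq2s$, the only summand of the two direct images which can have negative degree is the one of degree $2s-3e-4$. If $\sigma$ is not a component of $D$, then $2s\geq5e$, so the integer $2s-3e$ is at least $4s/5>2$. If $\sigma$ is a component, then $2s-3e=r_\sigma\geq2$. Hence $H^1(T_Y(-D))=0$ unless $r_\sigma=2$, in which case its dimension is at most $1$.

In that case $H^0(T_C(-R))$ contains a non-zero vector field supported on $\sigma$. It does not lift to $Y$. Indeed, a lift would vanish at four points of a general fibre of $p$, so it would be vertical, and then zero. The connecting map $H^0(T_C(-R))\to H^1(T_Y(-D))$ of \eqref{e:log} is therefore surjective in all cases. This proves (2).
\end{proof}

\begin{Lemma}\label{l:reconstruct}
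Only finitely many isomorphism classes of $V$ give rise to a fixed pair $(Y\to\PP^1,D)$.
\end{Lemma}

\begin{proof}
The family of quadrics is a symmetric map $M$ in an exact sequence
\[
0\to p^*\Ec^\vee\otimes\Nc\xrightarrow{M}p^*\Ec\to\Cc\to0.
\]
Here $\Ec$ has rank $5$ and $\Nc$ is a line bundle of degree $-1$ on the fibres of $p$. Twisting $\Ec$ by $\Oc(k)$ twists $\Nc$ by $\Oc(2kf)$. So we need only consider two bundles $\Nc$, and we fix one.

The sheaf $\Cc$ is torsion-free of rank one on $D$ and is not free at any node. Hence $\Cc=\nu_*\Lc$ for a line bundle $\Lc$ on $C$. The symmetry of $M$ gives $\Cc\cong\mathcal{E}xt^1(\Cc,\Nc)$, that is,
\[
\Lc^2\cong\omega_C\otimes\nu^*(\Nc\otimes\omega_Y^{-1}).
\]
So there are finitely many possibilities for $\Cc$.

The sheaf $\Cc$ determines $\Ec=p_*\Cc$ and the image of $M$. Any other symmetric map with this image is $M'=MA$, where $A\in\Aut(\Ec^\vee)$ and $A^tM=MA$. In the finite-dimensional algebra $\CC[A]$, the unit $A$ has a square root $B$. Then $M'=B^tMB$, so $M$ and $M'$ define isomorphic threefolds.
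\end{proof}

\section{Automorphisms}\label{s:aut}

The following proposition will be used to control twists.

\begin{Prop}\label{p:aut}
Let $V$ be a del Pezzo fibration with $\delta\leq4$ and $K_V^3>0$. Then $\Aut(V)$ is finite and acts faithfully on $H^3(V,\QQ)$.
\end{Prop}

\begin{proof}
Every automorphism preserves the fibration. Otherwise both extremal rays of $V$ would be $K_V$-negative, so $V$ would be Fano and $K_V^3<0$.

On the singular locus of a fibre, the cokernel of $T_{W/\PP^1}|_V\to N_{V/W}$ is a line bundle trivialized by $\pi^*T_{\PP^1}$. It is also a quotient of an ample bundle, so this locus is finite. By \cite{HW}, each fibre therefore has rational double points or is a cone over an elliptic curve. In particular it has positive Euler characteristic, and the sum of its Betti numbers is at most $11$. On the other hand, \eqref{e:inv} gives $\chi_{\mathrm{top}}(V)<-32$. So there are at least three singular fibres. As the generic fibre has a finite automorphism group, $\Aut(V)$ is finite.

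Let $\gamma\in\Aut(V)$ act trivially on $H^3(V,\QQ)$. It fixes $K_V$ and $f$, so its Lefschetz number is $\chi_{\mathrm{top}}(V)$. If $\gamma$ acted non-trivially on $\PP^1$, its fixed locus would lie in two fibres, and its Lefschetz number would be at least $-22$. So $\gamma$ preserves each fibre. Let $X$ be a general fibre. We show that $\gamma|_X$ is the identity.

Suppose that $\delta=4$. By \eqref{e:leray}, $\gamma$ acts trivially on $H^1(\widetilde C)^-$. On each component other than $\sigma$, the bundle $L$ is very ample and the covering involution acts by $-1$ on $H^0(L)$. So $\gamma$ is the identity on the cover of each such component. It therefore fixes the pencils of conics attached to at least four of the five singular quadrics containing $X$. The Weyl group $W(D_5)$ contains only even sign changes, so $\gamma$ acts trivially on $\operatorname{Pic}X$. Hence $\gamma|_X$ is the identity.

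Suppose that $\delta\leq3$. Since $H^0(\omega_X)=H^1(\omega_X)=0$, restriction gives a $\gamma$-equivariant map
\[
H^1(T_V\otimes\omega_V)\to H^1(T_V|_X\otimes\omega_X)=H^1(T_X\otimes\omega_X)=H^{1,1}(X).
\]
The primitive part of $H^{1,1}(X)$ is the part of weight $d-1$ of the Jacobian ring of $X$ \cite{Ste}, and the map sends $P\epsilon$ to the class of $P$. So $\gamma$ fixes the classes of all effective monomials.

If $V$ is not exceptional, Lemma~\ref{l:monomials}(3) shows that $\gamma$ fixes a subspace of codimension at most one in $H^2(X)$. It thus acts trivially or as the reflection in a root. For a suitable blow-down $X\to\PP^2$, it then fixes the class of a line and all but at most two of the exceptional curves. So it comes from an automorphism of $\PP^2$ which fixes four points in general position, and it is the identity.

If $V$ is exceptional, choose the splitting of $\pi_*\Oc(-K_V)$ so that $\gamma^*x_j=\alpha_jx_j$ and $\gamma^*F=\beta F$ with constants $\alpha_j,\beta$. The equation still has the form \eqref{e:exc}. As $X$ is smooth, the binary cubic $c$ is squarefree on $X$, so its two derivatives are linearly independent. Hence the only linear combinations of the $\partial_jF$ divisible by $x_4$ are the multiples of $x_4(2x_1+l)$. The effective monomials $x_jx_4$, for $j=2,3,4$, therefore have non-zero classes. On these classes $\gamma$ acts by $\alpha_j\alpha_4\cdot\alpha_1\alpha_2\alpha_3\alpha_4/\beta^2$, which must be $1$. This gives $\alpha_2=\alpha_3=\alpha_4$, then $\beta=\alpha_4^3$ because $c\neq0$, and finally $\alpha_1=\alpha_4$. So $\gamma$ is the identity.
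\end{proof}

\section{The period map and arithmetic finiteness}

\begin{proof}[Proof of Theorem \ref{t:torelli}]
(1) Fix $\delta$. By \eqref{e:inv}, the dimension of $J$ determines $s$. By Lemmas~\ref{l:types} and~\ref{l:bounded}, we may also fix the splitting type. The smooth threefolds of this type are parametrized by an open subset $U$ of an affine space of equations. In the exceptional case we take only the equations \eqref{e:exc} with $l=0$. The period map from $U$ to the moduli space of principally polarized abelian varieties is algebraic by Borel's theorem \cite{Bor}. Its fibre over $J$ is thus Zariski closed. By noetherian induction, it suffices to show that every irreducible subvariety $Z$ of this fibre has a dense open subset which parametrizes finitely many isomorphism classes.

Suppose that $\delta\leq3$. Shrink $Z$ so that it is smooth and $h^1(T_{V_z})$ is constant. The Kodaira--Spencer classes along $Z$ lie in the kernel of the differential of the period map. In the exceptional case they are also $\iota$-invariant, since $\iota$ acts on the whole family. By Theorem~\ref{t:inf} they vanish. So the family over $Z$ is analytically locally trivial.

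Suppose that $\delta=4$. Shrink $Z$ so that it is smooth, the curves $D_z$ have a constant number of nodes, and their normalized covers form a family. By Lemmas~\ref{l:spectral} and~\ref{l:four}, Proposition~\ref{p:orbit} applies. After shrinking again, all pairs $(Y\to\PP^1,D_z)$ are isomorphic. We conclude by Lemma~\ref{l:reconstruct}.

(2) The discriminant $D$ of a conic bundle $V$ is nodal, and the components of the singular conics define an admissible cover of $D$. The variety $J(V)$ is isomorphic to the principally polarized Prym variety of this cover, which is isogenous to the product of the Prym varieties of the components \cite{Bea}. Its dimension is $k(k-3)/2$, where $k=\deg D$, so $k$ is determined by $J$.

The nodal plane curves of degree $k$ with an admissible cover form finitely many algebraic families, each with a constant number of nodes. In each family, the locus where the Prym variety is $J$ is closed. Apply Lemma~\ref{l:plane}, Proposition~\ref{p:orbit} and noetherian induction to this locus. We obtain finitely many curves up to projective equivalence, and each has finitely many admissible covers. The cover gives the residues of the Brauer class of the generic conic. Since $\operatorname{Br}(\PP^2)=0$, the residues determine this class \cite{AM}. The class determines the generic conic, and hence the birational class of $V$.
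\end{proof}

We now fix an embedding $\oK\subset\CC$, and enlarge $S$ so that it contains the places above $\ell$.

\begin{Lemma}\label{l:faltings}
Let $V$ range over the smooth projective geometrically rationally connected threefolds over $K$ with $b_3(V_{\oK})=b$ and with $H^3(V_{\oK},\QQ_\ell)$ unramified outside $S$. Then the principally polarized abelian varieties $J(V_\CC)$ fall into finitely many isomorphism classes.
\end{Lemma}

\begin{proof}
The Abel--Jacobi map from algebraically trivial $1$-cycles to $J(V_\CC)$ is surjective \cite{BS}. By \cite[Theorem~A]{ACV}, its image has a model $A$ over $K$ with a Galois-equivariant injection $H^1(A_{\oK},\QQ_\ell)\to H^3(V_{\oK},\QQ_\ell(1))$. So $A$ has good reduction outside $S$ \cite{ST}. There are finitely many such abelian varieties of dimension $b/2$ over $K$ \cite{Fal,Zar}. Up to isomorphism, each of them has finitely many principal polarizations over $\CC$ \cite{NN}.
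\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma~\ref{l:faltings} and Theorem~\ref{t:torelli}(1), the threefolds in question fall into finitely many isomorphism classes over $\CC$, hence over $\oK$. Fix one of them, $V$. By Proposition~\ref{p:aut}, the group $G=\Aut(V_{\oK})$ is finite. Let $K'/K$ be a finite Galois extension over which its elements are defined.

Let $V'$ be a twist of $V$ which also satisfies (2), given by a cocycle $(c_\tau)$ with values in $G$. If $\tau$ lies in an inertia group outside $S$, it acts trivially on the third cohomology of both $V$ and $V'$. So $c_\tau$ acts trivially on $H^3(V_{\oK},\QQ_\ell)$, and $c_\tau=1$ by Proposition~\ref{p:aut}. The cocycle therefore restricts to a homomorphism $\operatorname{Gal}(\oK/K')\to G$ which is unramified outside $S$. By Hermite's theorem, all these cocycles become trivial over one finite Galois extension $K''/K$ containing $K'$. The set $H^1(\operatorname{Gal}(K''/K),G)$ is finite, so there are finitely many $V'$.
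\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bir}]
Varieties over $\oK$ which are birational over $\CC$ are birational over $\oK$. So (1) follows from Lemma~\ref{l:faltings} and Theorem~\ref{t:torelli}(2).

Suppose that $b>164$. Then the discriminant of a conic bundle has degree at least $7$, and (1) applies. A del Pezzo fibration of degree at most $4$ has $s>3$ by \eqref{e:inv}, and Theorem~\ref{t:main} applies. The del Pezzo fibrations of higher degree are rational over $\oK$. This proves (2).
\end{proof}

\end{document}
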